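\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sN}{\mathcal N}
\newcommand{\sU}{\mathcal U}
\newcommand{\Sym}{\mathsf S}
\newcommand{\rG}{\mathrm G}
\newcommand{\tN}{\widetilde N}

\title{Strong coniveau of Ottem--Rennemo fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ottem and Rennemo constructed Fano manifolds of every even dimension $d\ge4$ with $H^3\simeq\mZ/2$, and showed that for $d\ge6$ the generator has coniveau one but not strong coniveau one. We settle the remaining case $d=4$, where the answer is the opposite: the coniveau and strong coniveau filtrations coincide in every degree. The torsion class is produced by a family of surfaces parameterized by the orthogonal linear section of $\Sym^2\mP^4$.
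\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\mC$. The letter $V$ stands for a vector space of dimension five, and $\mP(V)$ for the space of its one-dimensional subspaces.

\subsection{Background and motivation}

The integral cohomology of a smooth projective $n$-fold $X$ carries two decreasing filtrations.
\begin{itemize}
\item A class has \emph{coniveau} at least $c$ if it vanishes outside a closed algebraic subset of codimension at least $c$. These classes form the subgroup $N^cH^l(X,\mZ)$.
\item A class has \emph{strong coniveau} at least $c$ if it is a sum of Gysin images from smooth projective varieties of dimension at most $n-c$. These classes form the subgroup $\tN^cH^l(X,\mZ)$.
\end{itemize}
One always has $\tN^c\subset N^c$. Benoist and Ottem \cite{BO} showed that the inclusion can be strict, and that $N^1H^l/\tN^1H^l$ is a stable birational invariant.

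For rationally connected threefolds, $\tN^1H^3=N^1H^3$. This was proved modulo torsion by Voisin \cite{V} and in general by Tian \cite{T}. In particular the torsion class of Artin and Mumford \cite{AM} has strong coniveau one. Voisin asked whether equality persists for rationally connected varieties of higher dimension.

Ottem and Rennemo \cite{OR} answered this negatively. For each even $d\ge4$ they constructed a Fano $d$-fold $X_d$ with $H^3(X_d,\mZ)\simeq\mZ/2$, as a double cover of a general linear section of the locus of quadrics of rank at most four in $\mP^{d/2+2}$. They proved
\begin{equation}\label{eq:OR}
0=\tN^1H^3(X_d,\mZ)\subsetneq N^1H^3(X_d,\mZ)\simeq\mZ/2\qquad(d\ge6).
\end{equation}
Their method does not decide the case of the fourfold $X_4$, which is the subject of this paper.

\subsection{Statement of the main result}

Let $L\subset\Sym^2V^*$ be a general subspace of dimension six. The singular members of $P:=\mP(L)\simeq\mP^5$ form a quintic hypersurface. The \emph{Ottem--Rennemo fourfold} $X=X_4$ is the double cover of this quintic which parameterizes a singular quadric together with a connected family of planes in it. We write $\alpha$ for the nonzero element of $H^3(X,\mZ)$.

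\begin{thm}\label{thm:main}
Let $X$ be an Ottem--Rennemo fourfold.
\begin{enumerate}
\item There are a smooth projective curve $T$, a codimension two cycle $\Gamma_T$ on $T\times X$ and a class $\gamma\in H^1(T,\mZ)$ such that $\Gamma_{T*}\gamma=\alpha$. In particular, $\alpha$ has strong coniveau one.
\item $\tN^cH^l(X,\mZ)=N^cH^l(X,\mZ)$ for all $c$ and $l$.
\end{enumerate}
\end{thm}

Together with \eqref{eq:OR}, this shows that the two filtrations on $X_d$ agree if and only if $d=4$. We do not know whether they can differ in degree three on some other Fano manifold of dimension four or five.

\subsection{The orthogonal linear section}

The annihilator $L^\perp\subset\Sym^2V$ cuts out a surface $S$ from $\Sym^2\mP(V)\subset\mP(\Sym^2V)$. A point $s\in S$ is a pair of points of $\mP(V)$, and so it spans a line $\ell_s$. Hence $S$ carries two natural divisor classes, the hyperplane class $H$ and the Pl\"ucker class. They differ by a nonzero $2$-torsion class $\eta$.

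A general singular quadric containing $\ell_s$ has exactly one plane through $\ell_s$. This gives a family $\Gamma$ of surfaces in $X$ parameterized by $S$. Rather than computing the action of $\Gamma$ on $H^3$, we compute its transpose on curves. We find two conjugate lines $C,C'\subset X$ with
\[
\Gamma^*[C]=H,\qquad \Gamma^*[C']=H+\eta .
\]
Theorem \ref{thm:main} (1) follows from this by duality.

\subsection{Relations with previous works}

For webs of quadrics in $\mP^3$, the analogues of $X$ and $S$ are the Artin--Mumford double solid and the Enriques surface of a Reye congruence. The idea of comparing the torsion in their cohomology through the lines contained in the quadrics is due to Beauville \cite{Be}. For five quadrics in $\mP^4$, the two orthogonal sections are Calabi--Yau threefolds, and Hosono and Takagi \cite{HT} proved their derived equivalence by means of a family of curves in one of them parameterized by the other. We use the same pairing of linear sections, for six quadrics. The results we need from \cite{OR} are stated in Theorem \ref{thm:OR}.

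\subsection{Structure of the paper}

Section \ref{s:basic} collects general facts. Section \ref{s:sections} introduces $X$ and $S$. In Section \ref{s:planes} we study the planes contained in the quadrics of $L$; this handles $H^4$ and $H^5$ and provides the lines $C$ and $C'$. In Section \ref{s:corr} we construct $\Gamma$ and compute its action on these lines. Theorem \ref{thm:main} is proved in Section \ref{s:proof}.

\begin{conv}
Coefficients are in $\mZ$ unless another group is indicated. On smooth projective varieties we identify homology and cohomology by Poincar\'e duality. The letter $h$ denotes the hyperplane class of $P$ and all its pull-backs. We write $Q(a,b)$ for the bilinear form of a quadric $Q$. For a cycle $\Gamma$ on a product $A\times X$ with projections $p$ and $q$, we set
\[
\Gamma_*\xi=q_*([\Gamma]\cup p^*\xi),\qquad \Gamma^*\zeta=p_*([\Gamma]\cup q^*\zeta).
\]
The word ``general'' refers to a dense Zariski open subset, which we shrink finitely many times.
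\end{conv}

\section{Basic general results}\label{s:basic}

The first lemma is the usual link between correspondences and strong coniveau (cf.~\cite{V}).

\begin{lem}\label{lem:cyl}
Let $X$ be a smooth projective $n$-fold, $T$ a smooth projective curve, and $\Gamma_T$ a codimension two cycle on $T\times X$. Then $\Gamma_{T*}H^1(T)\subset\tN^1H^3(X)$.
\end{lem}

\begin{proof}
Write $\Gamma_T=\sum n_iZ_i$ with $Z_i$ integral. Let $\widetilde Z_i$ be a projective resolution of $Z_i$, with induced maps $p_i$ to $T$ and $q_i$ to $X$. Then $\dim\widetilde Z_i=n-1$, and $\Gamma_{T*}\gamma=\sum n_i\,q_{i*}p_i^*\gamma$ by the projection formula.
\end{proof}

\begin{lem}\label{lem:dual}
Let $X$ be a smooth projective $n$-fold, $S$ a smooth projective surface, and $\Gamma$ a codimension two cycle on $S\times X$. Suppose that $\tau\in H^{2n-2}(X)$ satisfies
\[
2\tau=0,\qquad \Gamma^*\tau\ne0\ \text{ in }H^2(S).
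\]
Let $T\subset S$ be a smooth ample curve, and $\Gamma_T$ the restriction of the cycle class of $\Gamma$ to $T\times X$. Then $\Gamma_{T*}\colon H^1(T)\to H^3(X)$ is nonzero.
\end{lem}

\begin{proof}
Let $\beta$ be the Bockstein map of $0\to\mZ\to\mZ\to\mZ/2\to0$. Since $2\tau=0$, we have $\tau=\beta(y)$ for some $y\in H^{2n-3}(X,\mZ/2)$. Set
\[
u:=\Gamma^*y\in H^1(S,\mZ/2).
\]
The map $\beta$ commutes with pull-backs, with Gysin maps, and with multiplication by the integral class $[\Gamma]$. Hence $\beta(u)=\Gamma^*\tau\neq0$, and so $u\ne0$.

By the Lefschetz hyperplane theorem, $\Gamma_T^*y=u|_T$ is nonzero. Every class in $H^1(T,\mZ/2)$ lifts to an integral class. So by Poincar\'e duality there is $\gamma\in H^1(T)$ with $\int_T\gamma\cup u|_T=1$ in $\mZ/2$. The projection formula gives
\[
\int_X\Gamma_{T*}\gamma\cup y=\int_T\gamma\cup\Gamma_T^*y=1 .
\]
Therefore $\Gamma_{T*}\gamma\ne0$.
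\end{proof}

We also use the following form of Bertini's theorem.

\begin{thm}[{\cite[Thm.~6.3]{J}}]\label{thm:Bertini}
Let $W$ be an irreducible projective variety with a finite morphism to $\mP^N$. The inverse image of a general linear subspace of codimension $k<\dim W$ is irreducible of dimension $\dim W-k$.
\end{thm}

\section{Orthogonal linear sections}\label{s:sections}

\subsection{The Fano fourfold $X$}

Let $G:=\rG(3,V)$ be the Grassmannian of planes in $\mP(V)$. A quadric contains a plane exactly when its rank is at most four. Let $\mathcal Z\subset\mP(\Sym^2V^*)$ be the locus of such quadrics, and let
\begin{equation}\label{eq:Stein}
\{(\Pi,Q)\in G\times\mathcal Z\mid Q|_\Pi=0\}\longrightarrow\mathcal W\longrightarrow\mathcal Z
\end{equation}
be the Stein factorization of the projection. The second map is a double cover, \'etale over the quadrics of rank four.

Suppose that $Q$ has rank four. The planes in $Q$ correspond to the lines on the smooth quadric surface in $\mP(V/\ker Q)$, and so they form two rulings. We will use two consequences of this description:
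\begin{itemize}
\item every isotropic $\Pi\in G$ is its own orthogonal with respect to $Q$;
\item if $\Pi$ and $\Pi'$ belong to different rulings, then $\dim(\Pi\cap\Pi')=2$.
\end{itemize}

By definition, $X$ is the inverse image of $\mathcal Z\cap P$ in $\mathcal W$. We denote its covering involution by $\iota$, and the quadric underlying $x\in X$ by $Q_x$. The quadrics of rank at most two have codimension six, so $P$ contains none of them.

Let $\omega$ be a nondegenerate quadratic form on $\mC^4$. Let $\mathrm{GO}^\circ$ be the identity component of its group of similitudes.

\begin{thm}[Ottem--Rennemo {\cite[Thm.~1.1 and \S2.2]{OR}}]\label{thm:OR}
\leavevmode
\begin{enumerate}
\item $X$ is a smooth Fano fourfold with $H^2(X)\simeq\mZ$ and $H^3(X)\simeq\mZ/2$.
\item $\mathcal W$ is the GIT quotient of $\operatorname{Hom}(V,\mC^4)$ by $\mathrm{GO}^\circ$. Here a surjective $f$ corresponds to the quadric $f^*\omega$ with the ruling containing $f^{-1}(M)$, where $M$ is any isotropic plane in a fixed ruling of $\omega$. The action is free on the locus where $f^*\omega$ has rank at least three.
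\end{enumerate}
\end{thm}

Fano manifolds are simply connected. By the universal coefficient theorem,
\begin{equation}\label{eq:HX}
H_1(X)=0,\qquad H_2(X)\simeq\mZ\oplus\mZ/2,\qquad H_3(X)\text{ is finite}.
\end{equation}

\subsection{The surface $S$}

Set
\[
\widetilde S:=\{(a,b)\in\mP(V)\times\mP(V)\mid Q(a,b)=0\text{ for all }Q\in L\}.
\]
This is the inverse image of $\mP(L^\perp)$ under the finite morphism
\begin{equation}\label{eq:mult}
\mP(V)\times\mP(V)\longrightarrow\mP(\Sym^2V),\qquad(a,b)\longmapsto ab .
\end{equation}
By the theorems of Bertini and Lefschetz, $\widetilde S$ is a smooth, connected and simply connected surface. Six general quadrics in $\mP^4$ have no common zero, so $\widetilde S$ misses the diagonal. Its quotient $S$ by the exchange of factors is therefore a smooth projective surface with $\pi_1(S)\simeq\mZ/2$.

Let $\eta\in H^2(S)$ be the class of the line bundle of order two associated with $\widetilde S\to S$. Since $H^1(S,\sO_S)=0$, the Picard group injects into $H^2(S)$. Hence
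\[
\eta\ne0,\qquad2\eta=0.
\]

For $s=\{a,b\}\in S$, let $\sF_s\subset V$ be the span of $a$ and $b$, and put $\ell_s:=\mP(\sF_s)$. This defines a subbundle $\sF\subset V\otimes\sO_S$ of rank two. The products $ab$ span a line subbundle $\sO_S(-H)\subset\Sym^2\sF$. We introduce the rank two bundle
\[
\sN:=\bigl(\Sym^2\sF/\sO_S(-H)\bigr)^*\subset\Sym^2\sF^* .
\]
By the definition of $S$, the restriction of any $Q\in L$ to $\sF_s$ lies in $\sN_s$.

\begin{lem}\label{lem:classes}
We have $c_1(\sF^*)=H+\eta$ and $c_1(\sN)=2H+\eta$.
\end{lem}

\begin{proof}
On $\widetilde S$, the rule $ab\mapsto a\wedge b$ identifies the pull-backs of $\sO_S(-H)$ and $\det\sF$. This identification changes sign when the factors are exchanged, which proves the first formula. Then
\[
c_1(\sN)=3c_1(\sF^*)-H=2H+3\eta=2H+\eta. \qedhere
\]
\end{proof}

\section{The family of planes}\label{s:planes}

\subsection{Two projections}

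Let
\[
U:=\{(\Pi,Q)\in G\times P\mid Q|_\Pi=0\}.
\]
We denote by $g\colon U\to G$ the first projection, and by $\pi\colon U\to X$ the map induced by \eqref{eq:Stein}.

\begin{lem}\label{lem:surj}
The map $\pi_*\colon H_k(U)\to H_k(X)$ is surjective for $k=3,4$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:OR} (2), the set
\[
X^\sharp:=\{f\in\operatorname{Hom}(V,\mC^4)\mid f^*\omega\in L\setminus\{0\}\}
\]
is a principal $\mathrm{GO}^\circ$-bundle over $X$. Let $R\simeq\mP^1$ be the fixed ruling of $\omega$, and let $U':=(X^\sharp\times R)/\mathrm{GO}^\circ$ be the associated $\mP^1$-fibration.

For $f\in X^\sharp$, the image of $f$ is either $\mC^4$ or a nondegenerate hyperplane. In both cases it is transverse to every $M\in R$. Hence $(f,M)\mapsto(f^{-1}(M),f^*\omega)$ defines a map $U'\to U$ over $X$, and it suffices to prove surjectivity for $U'$.

The Gysin sequence of the oriented two-sphere bundle $U'\to X$ contains
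\[
H_k(U')\longrightarrow H_k(X)\longrightarrow H_{k-3}(X).
\]
By \eqref{eq:HX}, the last map is zero. Indeed, for $k=4$ its target vanishes, and for $k=3$ it maps a finite group to $\mZ$.
\end{proof}

Let $\sU$ be the universal subbundle on $G$. Restriction of quadrics gives a map of rank six bundles
\[
\varphi\colon L\otimes\sO_G\longrightarrow\Sym^2\sU^*,
\]
and $g^{-1}(\Pi)=\mP(\ker\varphi_\Pi)$. Let $D\supset B$ be the loci where $\varphi$ has corank at least one and at least two.

The bundle $\Sym^2\sU^*$ is generated by $\Sym^2V^*$, and $L$ is general. By generic smoothness, $U$ is a smooth fivefold, and the locus of corank exactly $r$ is smooth of codimension $r^2$ if it is nonempty. Since $\dim G=6$, we obtain the following description:
\begin{itemize}
\item $D$ is an ample divisor, and $g$ is an isomorphism over $D\setminus B$;
\item $B$ is a smooth projective surface, possibly disconnected;
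\item $E:=g^{-1}(B)$ is the projectivization of a rank two vector bundle on $B$.
\end{itemize}
That $B$ is nonempty follows from \eqref{eq:B} below.

We use the Schubert classes of $G\simeq\rG(2,V^*)$, so that $\sigma_i=c_i(\sU^*)$. Pieri's rule gives
\begin{gather*}
\sigma_1^2=\sigma_2+\sigma_{11},\qquad
\sigma_1\sigma_2=\sigma_3+\sigma_{21},\qquad
\sigma_1^3=\sigma_3+2\sigma_{21},\\
\sigma_1\sigma_3=\sigma_2\sigma_{11}=\sigma_{31},\qquad
\sigma_1\sigma_{21}=\sigma_2^2=\sigma_{31}+\sigma_{22},\qquad
\sigma_{11}^2=\sigma_{22}.
\end{gather*}
By the splitting principle, the classes $c_i:=c_i(\Sym^2\sU^*)$ are
\begin{align*}
c_1&=4\sigma_1,\\
c_2&=5(\sigma_1^2+\sigma_2)=10\sigma_2+5\sigma_{11},\\
c_3&=2\sigma_1^3+11\sigma_1\sigma_2+7\sigma_3=20\sigma_3+15\sigma_{21}.
\end{align*}
The Thom--Porteous formula \cite[Thm.~14.4]{F} then yields
\begin{equation}\label{eq:B}
[B]=c_2^2-c_1c_3=60\sigma_{31}+65\sigma_{22}\ne0 .
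\end{equation}

\subsection{Cohomology of degree four and five}

\begin{prop}\label{prop:45}
We have $\tN^1H^4(X)=H^4(X)$ and $\tN^2H^5(X)=H^5(X)$.
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{For $k\le4$, the kernel of $g_*\colon H_k(U)\to H_k(G)$ is contained in the image of $H_k(E)$.}

The complement $G\setminus D$ is smooth and affine of dimension six. Hence $H_j(G,D)\simeq H^{12-j}(G\setminus D)=0$ for $j\le5$, and $H_k(D)\simeq H_k(G)$ for $k\le4$. So a class $w$ in the kernel of $g_*$ already vanishes in $H_k(D)$.

The map $(U,E)\to(D,B)$ is a relative homeomorphism of compact triangulable pairs. It induces $H_k(U,E)\simeq H_k(D,B)$. Thus $w$ vanishes in $H_k(U,E)$, and it comes from $H_k(E)$.

\smallskip
\noindent\textbf{Step 2.} \emph{The algebraic classes in $H_4(U)$ map onto $H_4(G)$.}

The variety $U\subset G\times P$ is the zero locus of a regular section of $\Sym^2\sU^*\boxtimes\sO_P(1)$. Its class is $\sum_ic_ih^{6-i}$, and so $g_*1=c_1$ and $g_*h=c_2$. By the projection formula, the images of algebraic classes include
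\begin{align*}
c_1\sigma_3&=4\sigma_{31},& c_1\sigma_{21}&=4\sigma_{31}+4\sigma_{22},\\
c_2\sigma_2&=15\sigma_{31}+10\sigma_{22},& c_2\sigma_{11}&=10\sigma_{31}+5\sigma_{22}.
\end{align*}
In $H_4(G)=\mZ\sigma_{31}\oplus\mZ\sigma_{22}$, the first row generates a subgroup of index $16$ and the second row a subgroup of index $25$. Together they generate the whole group.

\smallskip
\noindent\textbf{Step 3.} \emph{Degree four.}

By Steps 1 and 2, $H_4(U)$ is generated by algebraic classes and the image of $H_4(E)$. By Lemma \ref{lem:surj}, the same holds for $H_4(X)=H^4(X)$. As $E$ is a smooth projective threefold, the first assertion follows.

\smallskip
\noindent\textbf{Step 4.} \emph{Degree five.}

Since $H_3(G)=0$, Step 1 and Lemma \ref{lem:surj} show that $H_3(E)\to H_3(X)=H^5(X)$ is surjective. The projective bundle formula gives
\[
H_3(E)=H^3(E)=g^*H^3(B)\oplus\bigl(h\cup g^*H^1(B)\bigr).
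\]
The second summand is pushed forward from a smooth member of the base point free system $|h|$ on $E$. By the Lefschetz theorem, $H^3(B)$ is pushed forward from a smooth ample curve in $B$. So the first summand is pushed forward from the ruled surface over that curve. Therefore $H^5(X)$ is generated by Gysin images from smooth projective surfaces.
\end{proof}

\subsection{A pair of conjugate lines}

For $\Pi\in G$, set
\[
D_\Pi:=\{s\in S\mid\ell_s\cap\mP(\Pi)\ne\emptyset\}.
\]
This is the zero set of the section of $\det\sF^*$ given by the determinant of $\sF\to(V/\Pi)\otimes\sO_S$.

\begin{lem}\label{lem:pencil}
For general $L$, there are $\Pi\in G$ and a two-dimensional subspace $\Lambda\subset L$ such that
\begin{enumerate}
\item every nonzero $Q\in\Lambda$ vanishes on $\Pi$ and has rank four, and
\item $D_\Pi$ is an irreducible curve.
\end{enumerate}
\end{lem}

\begin{proof}
The triples $(\Pi,\Lambda,L)$ with $\Lambda\subset L$ and $\Lambda|_\Pi=0$ form a tower of Grassmann bundles over $G$, hence an irreducible variety. By \eqref{eq:B}, it dominates $\rG(6,\Sym^2V^*)$. Both conditions are constructible. It is therefore enough to verify them when $\Pi$ is fixed, $\Lambda$ is a general pencil vanishing on $\Pi$, and $L$ is general among the spaces containing $\Lambda$.

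A quadric vanishing on $\Pi$ has rank four exactly when the induced pairing $\Pi\times V/\Pi\to\mC$ has rank two. For $3\times2$ matrices this fails in codimension two. So a general pencil satisfies (1).

For (2), consider
\[
W:=\{(a,b)\in\mP(V)\times\mP(V)\mid Q(a,b)=0\ \ (Q\in\Lambda),\quad a\wedge b=0\text{ in }\textstyle\bigwedge^2(V/\Pi)\}.
\]
It is defined by three equations, so each of its components has dimension at least five. We claim that $W$ is irreducible.

Fix $a\notin\mP(\Pi)$. The last equation says that $b\in\mP(\Pi+\mC a)\simeq\mP^3$. By (1), $\Pi$ is its own orthogonal for every nonzero $Q\in\Lambda$, so $Q(a,-)$ does not vanish identically on $\Pi$. Hence the other two equations are independent, even after restriction to $\Pi$. They define a line in $\mP(\Pi+\mC a)$ which is not contained in $\mP(\Pi)$.

Thus the open subset $\{a\notin\mP(\Pi)\}$ of $W$ is a $\mP^1$-bundle over $\mP(V)\setminus\mP(\Pi)$, and is irreducible of dimension five. It meets the open subset $\{b\notin\mP(\Pi)\}$, which is irreducible by symmetry. The complement of their union is $\mP(\Pi)\times\mP(\Pi)$. This has dimension four, so it contains no component of $W$. The claim follows.

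The inverse image of $D_\Pi$ in $\widetilde S$ is cut out from $W$ by four general hyperplanes under \eqref{eq:mult}. It is an irreducible curve by Theorem \ref{thm:Bertini}.
\end{proof}

We fix $\Pi$ and $\Lambda$ as in the lemma. By (1), the inverse image of $\mP(\Lambda)$ in $X$ consists of two disjoint smooth rational curves. Let $C$ be the one along which the chosen ruling contains $\Pi$, and let $C':=\iota(C)$ be the other. Then $h\cdot C=h\cdot C'=1$. In view of \eqref{eq:HX}, the class
\begin{equation}\label{eq:tau}
\tau:=[C']-[C]\in H^6(X)\quad\text{satisfies}\quad2\tau=0 .
\end{equation}

\section{The correspondence between $S$ and $X$}\label{s:corr}

\subsection{Definition of $\Gamma$}

Restricting $Q_x$ to $\sF_s$ gives a section of the rank two bundle $\sN\boxtimes\sO_X(h)$ on $S\times X$. Let $J$ be its zero scheme. As a set,
\[
J=\{(s,x)\mid\ell_s\subset Q_x\}.
\]
Let $J^\circ\subset J$ be the open subset on which $\ell_s$ is disjoint from the singular locus of $Q_x$.

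\begin{lem}\label{lem:dim}
For general $L$, the scheme $J$ has pure dimension four, and $J^\circ$ is dense in $J$.
\end{lem}

\begin{proof}
Pairs $s=\{a,b\}$ of distinct points of $\mP(V)$ depend on eight parameters. The quadrics containing $\ell_s$ form a $\mP^{11}$, in which the singular ones form a hypersurface. Those which are singular at a given point of $\ell_s$ form a $\mP^8$. Consequently:
\begin{itemize}
\item the pairs $(s,Q)$ with $\ell_s\subset Q$ and $Q$ singular form a set of dimension $18$;
\item those with $Q$ singular at a point of $\ell_s$ form a subset of dimension at most $17$.
\end{itemize}

Given such a pair, the spaces $L$ for which $Q\in L$ and $s\in S$ are those satisfying $\mC Q\subset L\subset(ab)^\perp$. They form a Grassmannian $\rG(5,13)$, of dimension $40$. Now $\dim\rG(6,15)=54$ and $X\to P$ is finite. So for general $L$,
\[
\dim J\le18+40-54=4,\qquad\dim(J\setminus J^\circ)\le17+40-54=3 .
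\]
On the other hand, $J$ is locally defined by two equations in the sixfold $S\times X$. Hence all of its components have dimension at least four.
\end{proof}

Every line on a quadric of rank three meets the singular locus. So for $(s,x)\in J^\circ$ the quadric $Q_x$ has rank four, and $\sF_s+\ker Q_x$ is an isotropic subspace of dimension three. Its ruling is either $x$ or $\iota(x)$. Accordingly we write
\[
J^\circ=J^+\sqcup J^-,
\]
where $J^+$ is the part on which the ruling is $x$. Both parts are open and closed in $J^\circ$, because the double cover is \'etale over the quadrics of rank four. The involution $\mathrm{id}_S\times\iota$ preserves the scheme $J$ and exchanges them.

\begin{defn}
The codimension two cycle $\Gamma$ on $S\times X$ is the sum of those irreducible components of $J$ which meet $J^+$, each taken with its multiplicity in $J$.
\end{defn}

By Lemma \ref{lem:dim}, the section defining $J$ is regular, and the fundamental cycle of $J$ is the sum of $\Gamma$ and its conjugate. Thus
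\begin{equation}\label{eq:sum}
[\Gamma]+(\mathrm{id}_S\times\iota)_*[\Gamma]=c_2\bigl(\sN\boxtimes\sO_X(h)\bigr)=c_2(\sN)+c_1(\sN)\,h+h^2 .
\end{equation}

\begin{lem}\label{lem:supp}
If $(s,x)$ lies in the support of $\Gamma$, then there is $(\Pi',Q_x)\in\pi^{-1}(x)$ with $\sF_s\subset\Pi'$.
\end{lem}

\begin{proof}
The pairs with this property form the image of a closed subset of $S\times U$ under the proper map $\mathrm{id}_S\times\pi$. This image is closed and contains $J^+$.
\end{proof}

\subsection{The action of $\Gamma$ on the two lines}

\begin{prop}\label{prop:key}
In $H^2(S)$ we have
\[
\Gamma^*[C]=H,\qquad\Gamma^*[C']=H+\eta .
\]
In particular, $\Gamma^*\tau=\eta\ne0$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We let both sides of \eqref{eq:sum} act on $[C]$. On the right only the middle term contributes. Since $h\cdot C=1$, Lemma \ref{lem:classes} gives
\begin{equation}\label{eq:total}
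\Gamma^*[C]+\Gamma^*[C']=c_1(\sN)=2H+\eta .
\end{equation}
By \eqref{eq:tau}, the two terms on the left differ by a torsion class. Hence each of them equals $H$ modulo torsion.

\smallskip
\noindent\textbf{Step 2.} We show that $\operatorname{Supp}\Gamma\cap(S\times C')$ projects into $D_\Pi$.

Let $(s,x)$ be a point of this intersection, and take $\Pi'$ as in Lemma \ref{lem:supp}. Since $x\in C'$, the planes $\Pi$ and $\Pi'$ lie in different rulings of the rank four quadric $Q_x$. So $\Pi\cap\Pi'$ and $\sF_s$ are both two-dimensional subspaces of the three-dimensional space $\Pi'$. They have a nonzero vector in common, which means that $s\in D_\Pi$.

\smallskip
\noindent\textbf{Step 3.} The intersection product $\Gamma\cdot(S\times C')$ is represented by a one-cycle on $\operatorname{Supp}\Gamma\cap(S\times C')$; see \cite[\S8.1]{F}. Give the irreducible curve $D_\Pi$ its reduced structure. By Step 2,
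\[
\Gamma^*[C']=m[D_\Pi]\quad\text{for some }m\in\mZ .
\]
Since $D_\Pi$ is the zero set of a section of $\det\sF^*$, Lemma \ref{lem:classes} gives
\[
H+\eta=k[D_\Pi]\quad\text{for some }k>0 .
\]
By Step 1, the class $(m-k)[D_\Pi]$ is torsion. A curve on a projective surface has positive degree, so $m=k$. This proves $\Gamma^*[C']=H+\eta$, and the other formula follows from \eqref{eq:total}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

\subsection{The torsion class}

Let $T\subset S$ be a smooth ample curve. By \eqref{eq:tau} and Proposition \ref{prop:key}, the class $\tau$ satisfies the hypotheses of Lemma \ref{lem:dual}. So there is $\gamma\in H^1(T)$ with $\Gamma_{T*}\gamma\ne0$. As $H^3(X)=\{0,\alpha\}$, we have $\Gamma_{T*}\gamma=\alpha$. Lemma \ref{lem:cyl} shows that $\alpha\in\tN^1H^3(X)$. This proves (1).

\subsection{The other degrees}

Both filtrations vanish for $2c>l$. For $2c=l$, both equal the group of algebraic classes. Since $\tN^c\subset N^c$, it suffices to show that $\tN^cH^l(X)=H^l(X)$ whenever $2c<l$. This is trivial for $c=0$, so we may assume that $l\ge3$.

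For $l=3$ the assertion is (1). For $l=4$ and $l=5$ it is Proposition \ref{prop:45}.

For $l=6$, Proposition \ref{prop:key} shows that $\tau\ne0$, so $\tau$ generates the torsion subgroup of $H^6(X)\simeq\mZ\oplus\mZ/2$. The class $[C]$ generates the quotient by torsion, because $h\cdot C=1$. Thus $H^6(X)$ is generated by $[C]$ and $[C']$, and $\tN^3H^6(X)=H^6(X)$.

Finally, $H^7(X)=0$, and $H^8(X)$ is generated by the class of a point. This completes the proof of Theorem \ref{thm:main}. \hfill$\square$

\subsection{Consequences}

\begin{cor}
Let $X$ and $T$ be as above.
\begin{enumerate}
\item The torsion subgroup $H^1(T)\otimes H^3(X)$ of $H^4(T\times X)$ contains a nonzero algebraic class.
\item For every morphism $f\colon Y\to X$ from a smooth projective variety, $f^*\alpha$ lies in $\tN^1H^3(Y)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The K\"unneth component of $[\Gamma_T]$ in $H^0(T)\otimes H^4(X)$ is algebraic, since it is given by the restriction of $\Gamma_T$ to a fiber over $T$. The component in $H^2(T)\otimes H^2(X)$ is a multiple of $[\mathrm{pt}]\times h$. So the remaining component is algebraic as well, and it is nonzero because $\Gamma_{T*}\gamma\ne0$.

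(2) We have $f^*\alpha=\bigl((\mathrm{id}_T\times f)^*\Gamma_T\bigr)_*\gamma$, and Lemma \ref{lem:cyl} applies.
\end{proof}

Assertion (2) applies in particular to the smooth hyperplane sections of $X$, which are the Calabi--Yau double quintic symmetroids of \cite{HT}.

\end{document}
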